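\documentclass[10pt,reqno]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Poincar\'e-Bendixson Theorem for the
Non-linear Cauchy-Riemann Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{BMV} van den Berg, Muna\`o and Vandervorst prove a
Poincar\'e-Bendixson Theorem for the non-linear Cauchy-Riemann equations and,
more generally, for continuous flows with an unbounded discrete Lyapunov
function. We give a short proof under the same hypotheses. The Lyapunov
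function alone shows that limit sets embed in the plane, and an elementary
count of winding numbers then yields the dichotomy.
\end{abstract}

\section{Introduction}

By the Poincar\'e-Bendixson Theorem, the limit set of a bounded orbit of a
planar flow is either a periodic orbit, or is made up of equilibria and orbits
that connect sets of equilibria. The flow need only be continuous, cf.\
\cite{Hajek}; see \cite{Cies} for the history of the subject. Fiedler and
Mallet-Paret \cite{FMP} obtained the same conclusion for scalar parabolic
equations on the circle, using the zero number as a discrete Lyapunov
function. Van den Berg, Muna\`o and Vandervorst \cite{BMV} extended it to the
non-linear Cauchy-Riemann equations
\begin{equation}\label{CR}
u_s-J\bigl(u_t-F(t,u)\bigr)=0,\qquad u\colon\R\times S^1\to\R^2,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $S^1=\R/\Z$ and $F\colon S^1\times\R^2\to\R^2$ is an arbitrary smooth
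vector field. The purpose of this paper is to give a short proof of their
results.

Translation in $s$ acts as a flow on the bounded solutions of \eqref{CR}, and
limit sets are taken with respect to uniform convergence on compact sets. We
write $E$ for the set of equilibria, i.e.\ the $1$-periodic solutions of
$u_t=F(t,u)$. Periodic orbits are always understood to be non-constant.

\begin{theorem}[\cite{BMV}, Theorem 1.1]\label{thm1}
For every bounded solution $u$ of \eqref{CR} one of the following holds:
\begin{enumerate}
\item[(i)] $\omega(u)$ is a single $s$-periodic orbit;
\item[(ii)] $\alpha(w)\cup\omega(w)\subset E$ for all $w\in\omega(u)$.
\end{enumerate}
The statement remains true with $\alpha(u)$ in place of $\omega(u)$.
\end{theorem}

The link with the plane is the evaluation $\pi_{t_0}(u)=u(0,t_0)$, where
$t_0\in S^1$ is arbitrary.

\begin{theorem}[\cite{BMV}, Theorem 1.2]\label{thm2}
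For every bounded solution $u$ of \eqref{CR}, the map $\pi_{t_0}$ takes
$\omega(u)$ homeomorphically onto a subset of $\R^2$.
\end{theorem}

Both theorems are special cases of an abstract result, Theorem \ref{PB} below,
which we prove in the full generality of \cite{BMV}.

The argument in \cite{BMV} follows the plan of \cite{FMP}. It starts from the
closure of a single orbit in $\omega(u)$ and establishes a ``soft version'' of
the theorem. A series of comparison lemmas and further planar arguments lead
to Theorem \ref{thm1}, from which Theorem \ref{thm2} is deduced at the end.
The projected flow is only continuous and lives on a compact subset of the
plane, so its local sections need not be curves. Transversals are therefore
replaced by a configuration of Jordan curves.

Our proof differs in two respects. First, we reverse the order. A direct
argument with minimal sets, in which the plane plays no role, gives Theorem
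\ref{thm2}. It also gives an orbit that accumulates on all of $\omega(u)$
without crossing it in projection. Second, we order the passages of orbits
through a vertical strip by the height at which they enter it. This reduces
the planar part to one formula for winding numbers. The soft version, local
sections, flow boxes and the Jordan Curve Theorem are not needed.

Several ingredients come from earlier work. The monotonicity of the winding
number for \eqref{CR} is due to \cite{GVVW}. The argument of Lemma
\ref{limit}, the comparison of the orbit of $u$ with points of $\omega(u)$,
and the division into Propositions \ref{per} and \ref{single} go back to
\cite{FMP,BMV}. Feng, Wang and Wu \cite[Section 4]{FWW}, who study semiflows
that are monotone with respect to cones of high rank, also set aside limit
sets with a dense orbit, and compare an invariant subset with a point outside
it. Planar embeddings of limit sets that do not rest on a Poincar\'e-Bendixson
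Theorem are known for smooth time-periodic systems, see Tere\v{s}\v{c}\'ak
\cite{Ter} and Gao and Zhou \cite{GZ}. Closing up an orbit segment and
counting crossings is the classical idea of Poincar\'e and Bendixson. Recently
Bochi and Morris \cite{BM} showed, by means of plane graphs, that recurrent
points of semiflows on compact subsets of the sphere are periodic or
stationary. Their result can replace the planar argument for the soft version,
but does not by itself give the dichotomy. We do not use it.

Section \ref{secCR} lists the properties of \eqref{CR} that we need, and
Section \ref{secabs} contains the abstract theorem. Its proof occupies
Sections \ref{secsep} and \ref{secplane}. The properties of \eqref{CR} are
verified in Section \ref{secproofs}.

\section{The Cauchy-Riemann Equations}\label{secCR}

Fix $C>0$. Let $X$ be the set of solutions $u\in C^1(\R\times S^1;\R^2)$ of
\eqref{CR} with $|u|\le C$, with the topology of uniform convergence on
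compact sets. Put $\phi^\sigma(u)(s,t)=u(s+\sigma,t)$.

\begin{proposition}\label{compact}
The space $X$ is compact and metrizable, and $\phi^\sigma$ is a continuous
flow on $X$.
\end{proposition}

The singular set is
\[
\Sigma=\bigl\{(u^1,u^2)\in X\times X:\ u^1(0,t)=u^2(0,t)
\text{ for some }t\in S^1\bigr\}.
\]
It is closed and symmetric, and contains all pairs with
$\pi_{t_0}(u^1)=\pi_{t_0}(u^2)$. For $(u^1,u^2)\notin\Sigma$ let $W(u^1,u^2)$
be the winding number of the loop $t\mapsto u^1(0,t)-u^2(0,t)$ about the
origin. The function $W$ is symmetric and locally constant.

\begin{proposition}[cf.\ \cite{GVVW}]\label{drop}
Let $(u^1,u^2)\in\Sigma$ with $u^1\ne u^2$. There is an $\eps>0$ such that
$(\phi^\sigma(u^1),\phi^\sigma(u^2))\notin\Sigma$ for $0<|\sigma|<\eps$, and
\[
W\bigl(\phi^{\sigma}(u^1),\phi^{\sigma}(u^2)\bigr)>
W\bigl(\phi^{\sigma'}(u^1),\phi^{\sigma'}(u^2)\bigr)
\qquad\text{for }-\eps<\sigma<0<\sigma'<\eps .
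\]
\end{proposition}

Both propositions are standard. Proofs are included in Section
\ref{secproofs}.

\section{The abstract Poincar\'e-Bendixson Theorem}\label{secabs}

Let $\phi^\sigma$ be a continuous flow on a compact Hausdorff space $X$, with
set of equilibria $E$. We abbreviate $x\cdot\sigma=\phi^\sigma(x)$, and write
$\gamma(x)$ and $\gamma^+(x)$ for the orbit and the forward orbit of $x$. Let
$\Sigma\subset X\times X$ be a closed symmetric set that contains the diagonal
$\Delta$. The axioms of \cite{BMV} are as follows.
\begin{enumerate}
\item[(A1)] $W\colon(X\times X)\setminus\Sigma\to\Z$ is continuous and
symmetric.
\item[(A2)] $\pi\colon X\to\R^2$ is continuous.
\item[(A3)] If $\pi(x)=\pi(y)$, then $(x,y)\in\Sigma$.
\item[(A4)] If $(x,y)\in\Sigma\setminus\Delta$, then
$(x\cdot\sigma,y\cdot\sigma)\notin\Sigma$ for all sufficiently small
$\sigma\ne0$.
\item[(A5)] If $(x,y)\in\Sigma\setminus\Delta$, then
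$W(x\cdot\sigma,y\cdot\sigma)>W(x\cdot\sigma',y\cdot\sigma')$ for all
$\sigma<0<\sigma'$ sufficiently close to $0$.
\end{enumerate}
By (A2)--(A4) the map $x\mapsto(\pi(x\cdot\sigma))_{\sigma\in\Q}$ is
continuous and injective. Hence $X$ is metrizable, and we may work with
sequences. Recall that limit sets are non-empty, compact, connected and
invariant. Every non-empty compact invariant set contains a minimal one, and
$\omega(m)=M$ for every point $m$ of a minimal set $M$.

\begin{theorem}[Poincar\'e-Bendixson]\label{PB}
Assume (A1)--(A5) and let $u\in X$. Then $\pi$ takes $\omega(u)$
homeomorphically onto its image, and one of the following holds:
\begin{enumerate}
\item[(i)] $\omega(u)$ is a single periodic orbit;
\item[(ii)] $\alpha(w)\cup\omega(w)\subset E$ for all $w\in\omega(u)$.
\end{enumerate}
The statement remains true with $\alpha(u)$ in place of $\omega(u)$.
\end{theorem}

By Section \ref{secCR} the Cauchy-Riemann equations satisfy the axioms with
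$\pi=\pi_{t_0}$, so Theorems \ref{thm1} and \ref{thm2} follow. Reversing time
and replacing $W$ by $-W$ preserves the axioms. It therefore suffices to treat
\[
\Omega:=\omega(u),
\]
which is fixed from now on. The proof consists of three propositions.

\begin{proposition}[Separation]\label{sep}
There is a point $v\in X$ with $\omega(v)=\Omega$ such that
$(x,y)\notin\Sigma$ whenever $x\in\gamma^+(v)\cup\Omega$, $y\in\Omega$ and
$x\ne y$.
\end{proposition}

\begin{proposition}\label{per}
If $w\in\Omega$ and $\alpha(w)\cup\omega(w)\not\subset E$, then $w$ is
periodic.
\end{proposition}

\begin{proposition}\label{single}
If $\gamma\subset\Omega$ is a periodic orbit, then $\Omega=\gamma$.
\end{proposition}

Proposition \ref{sep} and (A3) show that $\pi$ is injective on the compact set
$\Omega$, hence a homeomorphism onto its image. If (ii) fails, then
Propositions \ref{per} and \ref{single} give (i). Thus the three propositions
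imply Theorem \ref{PB}.

\section{The separation property}\label{secsep}

Let $x\ne y$. By (A4) the times $\sigma$ with
$(x\cdot\sigma,y\cdot\sigma)\in\Sigma$ form a closed discrete set. The
function $\sigma\mapsto W(x\cdot\sigma,y\cdot\sigma)$ is constant between
these times and drops at each of them. It therefore has a limit
$W_\infty(x,y)\in\Z\cup\{-\infty\}$ as $\sigma\to\infty$. We put
$W_\infty(x,x)=-\infty$. For $k\in\Z\cup\{-\infty\}$ define
\[
R_k=\bigl\{(x,y):\ W(x\cdot\sigma,y\cdot\sigma)=k
\text{ for every $\sigma$ at which $W$ is defined}\bigr\}.
\]
The set $R_k$ contains $\Delta$, is symmetric, and is invariant under the
product flow. It is closed, since its complement is open by (A1). By (A5),
\begin{equation}\label{Rk}
(x,y)\in R_k,\ x\ne y\quad\Longrightarrow\quad
(x,y)\notin\Sigma\ \text{ and }\ W(x,y)=k .
\end{equation}
In particular, a pair off the diagonal lies in at most one $R_k$. We write
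$\omega(x,y)$ for the $\omega$-limit set of $(x,y)$ under the product flow.

\begin{lemma}\label{limit}
For all $x,y\in X$ we have $\omega(x,y)\subset R_{W_\infty(x,y)}$.
\end{lemma}

\begin{proof}
Near a point of $\omega(x,y)\setminus\Sigma$ the function $W$ is constant, and
the orbit of $(x,y)$ returns there at arbitrarily large times. Hence
$W=W_\infty(x,y)$ on $\omega(x,y)\setminus\Sigma$. Since $\omega(x,y)$ is
invariant, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
\emph{Case 1: $\omega(v)=\Omega$ for some $v\in\Omega$.} Then
$\gamma^+(v)\subset\Omega$. Suppose that
$(x,y)\in(\Omega\times\Omega)\cap(\Sigma\setminus\Delta)$. By (A5), for a
small $\eps>0$,
\[
W\bigl(x\cdot(-\eps),y\cdot(-\eps)\bigr)>W(x\cdot\eps,y\cdot\eps).
\]
As $\gamma(v)$ is dense in $\Omega$, the same inequality holds with $(x,y)$
replaced by some pair $(v\cdot a,v\cdot b)$. This pair lies in
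$\omega(u\cdot a,u\cdot b)$, which contradicts Lemma \ref{limit}.

\smallskip
\emph{Case 2: $\omega(y)\ne\Omega$ for every $y\in\Omega$.} In particular
$u\notin\Omega$. Put $\kappa(y)=W_\infty(u,y)$ for $y\in\Omega$. We show that
$\kappa$ is a finite constant.

Given $y,z\in\Omega$, choose $\sigma_n\to\infty$ such that
$u\cdot\sigma_n\to z$ and $y\cdot\sigma_n$ converges to some $y'\in\omega(y)$.
By Lemma \ref{limit},
\begin{equation}\label{shift}
(z,y'\cdot\tau)\in\omega(u,y\cdot\tau)\subset R_{\kappa(y\cdot\tau)}
\qquad\text{for all }\tau\in\R .
\end{equation}
First take $z\in\Omega\setminus\omega(y)$. Then none of these pairs is on the
diagonal, so $\kappa(y\cdot\tau)=W(z,y'\cdot\tau)$ by \eqref{Rk}. This is a
continuous integer-valued function of $\tau$. Hence $\kappa$ is finite and
constant along orbits.

For arbitrary $z$, \eqref{shift} now says that
$\{z\}\times\gamma(y')\subset R_{\kappa(y)}$. Since $R_{\kappa(y)}$ is closed,
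we obtain:
\begin{equation}\label{min}
\text{for all $y,z\in\Omega$ there is a minimal set $M\subset\omega(y)$ with }
\{z\}\times M\subset R_{\kappa(y)} .
\end{equation}
If $m$ lies in a minimal set $M\subset\Omega$, then $M$ is the only minimal
set in $\omega(m)$. Thus \eqref{min} gives
\begin{equation}\label{min2}
\Omega\times M\subset R_{\kappa(m)}\qquad\text{for all }m\in M .
\end{equation}
Given $y\in\Omega$, apply \eqref{min} with $z\notin\omega(y)$. For every
$m\in M$ the pair $(z,m)$ is off the diagonal and lies in
$R_{\kappa(y)}\cap R_{\kappa(m)}$. So $\kappa$ equals $\kappa(y)$ throughout
some minimal set. If $m$ and $m'$ lie in different minimal sets of $\Omega$,
then $(m,m')\in R_{\kappa(m)}\cap R_{\kappa(m')}$ by \eqref{min2} and
symmetry, so $\kappa(m)=\kappa(m')$. Hence $\kappa$ has a constant value
$k\in\Z$.

Finally, consider the relatively open subsets
\[
U_\sigma=\bigl\{y\in\Omega:\ W(u\cdot\sigma,y\cdot\sigma)
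\text{ is defined and equals }k\bigr\}
\]
of $\Omega$. For each $y\in\Omega$ the function
$\sigma\mapsto W(u\cdot\sigma,y\cdot\sigma)$ reaches its limit $k$, and
afterwards it cannot drop. So the sets $U_\sigma$ increase with $\sigma$ and
cover $\Omega$. By compactness there is a $\sigma_0$ with $U_\sigma=\Omega$
for all $\sigma\ge\sigma_0$. Put $v=u\cdot\sigma_0$. Because $\Omega$ is
invariant, $W$ is defined and equals $k$ on all of $\gamma^+(v)\times\Omega$.
By continuity $W=k$ on $(\Omega\times\Omega)\setminus\Sigma$, so that
$\Omega\times\Omega\subset R_k$. Now \eqref{Rk} completes the proof.
\end{proof}

\section{The planar argument}\label{secplane}

Let $v$ be as in Proposition \ref{sep}, and let $Y$ be the compact set
$\gamma^+(v)\cup\Omega$. The only consequence of the Lyapunov function that we
still need is
\begin{equation}\label{inj}
x\in Y,\quad y\in\Omega,\quad\pi(x)=\pi(y)\quad\Longrightarrow\quad x=y .
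\end{equation}
Identify $\R^2$ with $\C$, and put $c(\sigma)=\pi(v\cdot\sigma)$ for
$\sigma\ge0$. As $\sigma\to\infty$, the curve $c$ accumulates at every point
of $\pi(\Omega)$. We write $\ind(\Gamma,p)$ for the winding number of a loop
$\Gamma$ about a point $p\notin\Gamma$. It is locally constant in $p$, and it
is additive and homotopy invariant in $\Gamma$.

\subsection{Technical lemmas}

\begin{lemma}\label{strip}
Let $\gamma\subset\Omega$ be a non-constant orbit. After a rotation of $\C$
there exist a point $z\in\gamma$, times $a,b>0$, a strip $G=\{l<\re<r\}$ and
an open disc $D\subset G$ centered at $\pi(z)$, such that every $x\in Y$ with
$\pi(x)\in D$ satisfies
\begin{equation}\label{cross}
\begin{aligned}
\re\pi\bigl(x\cdot(-a)\bigr)&<l<\re\pi(x\cdot\sigma)
&&\text{for }0\le\sigma\le b,\\
\re\pi(x\cdot\sigma)&<r<\re\pi(x\cdot b)
&&\text{for }-a\le\sigma\le0 .
\end{aligned}
\end{equation}
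\end{lemma}

\begin{proof}
Pick $y\in\gamma$. By \eqref{inj} the set $\pi(\gamma)$ is not a point. After
a rotation, the function $f(\sigma)=\re\pi(y\cdot\sigma)$ therefore satisfies
$f(\sigma_1)<f(\sigma_2)$ for some $\sigma_1<\sigma_2$. Passing to a shortest
subinterval with the same initial and final values, we may assume that
$f(\sigma_1)<f<f(\sigma_2)$ on $(\sigma_1,\sigma_2)$. Take
$\sigma_0\in(\sigma_1,\sigma_2)$ and put $z=y\cdot\sigma_0$,
$a=\sigma_0-\sigma_1$ and $b=\sigma_2-\sigma_0$. Choose $l$ and $r$ with
\[
f(\sigma_1)<l<\min_{[\sigma_0,\sigma_2]}f,\qquad
\max_{[\sigma_1,\sigma_0]}f<r<f(\sigma_2).
\]
Then \eqref{cross} holds for $x=z$, and hence on an open neighborhood $V$ of
$z$. By \eqref{inj} the compact set $\pi(Y\setminus V)$ does not contain
$\pi(z)$. Let $D$ be a small disc about $\pi(z)$ that misses this set.
\end{proof}

Fix these data for the rest of this subsection. Let $x\in Y$ with
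$\pi(x)\in D$, and follow the projected orbit of $x$ backward and forward
until it first reaches $\partial G$. By \eqref{cross} this happens within the
time interval $(-a,b)$. The resulting path $P$ starts on the line $\re=l$,
runs inside $G$, and ends on the line $\re=r$. We call $P$ the \emph{passage}
of $x$. Its \emph{height} $h(P)$ is the imaginary part of its initial point.
Disjoint passages have different heights.

Fix a square, with sides parallel to the axes, whose interior contains
$\pi(X)$ and $D$. Complete each passage $P$ to a loop $\widehat P$ as follows:
prolong $P$ horizontally to the left and right sides of the square, and return
counterclockwise along the boundary of the square, that is, over the top.

\begin{lemma}\label{height}
If $P$ and $Q$ are disjoint passages and $q\in Q$, then
\[
\ind(\widehat P,q)=
\begin{cases}1&\text{if }h(Q)>h(P),\\ 0&\text{if }h(Q)<h(P).\end{cases}
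\]
\end{lemma}

\begin{proof}
The path $Q$ misses $\widehat P$, so we may take $q$ to be the initial point
of $Q$, which lies on the line $\re=l$. Deform $P$ linearly into the straight
segment with the same endpoints. Throughout the deformation the path meets
this line only in its initial point, so the winding number about $q$ does not
change. For the resulting polygon the formula is clear.
\end{proof}

\begin{lemma}\label{count}
Let $\Gamma$ be a loop formed by the projection of an orbit segment in $Y$ and
a (possibly constant) path in $\C\setminus\overline G$. Let $P,P'$ be passages
disjoint from $\Gamma$, and let $p\in P\cap D$, $p'\in P'\cap D$. If the orbit
segment has a passage $Q$ with $h(P)<h(Q)<h(P')$, then
$\ind(\Gamma,p)\ne\ind(\Gamma,p')$.
\end{lemma}

\begin{proof}
The projected orbit segment begins and ends outside $\overline G$, so each of
its visits to $D$ belongs to a complete passage. By uniform continuity there
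are finitely many of these passages, say $Q_1,\dots,Q_n$. In $\Gamma$ replace
each $Q_j$ by the remaining part of $\widehat Q_j$, traversed backward. This
subtracts $\sum_j\ind(\widehat Q_j,\cdot)$ from the winding number. The new
loop misses $D$, so it has the same winding number about $p$ and $p'$. By
Lemma \ref{height},
\begin{align*}
\ind(\Gamma,p')-\ind(\Gamma,p)
&=\sum_{j}\bigl(\ind(\widehat Q_j,p')-\ind(\widehat Q_j,p)\bigr)\\
&=\#\bigl\{j:\ h(P)<h(Q_j)<h(P')\bigr\}\ \ge\ 1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{three}
Let $w\in\Omega$. Suppose that $\pi(w\cdot\sigma)\in D$ at three times
$\sigma_1<\sigma_2<\sigma_3$ whose gaps exceed $a+b$. Then $w$ is periodic.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{cross} the point $w$ is not an equilibrium, so
$\sigma\mapsto\pi(w\cdot\sigma)$ is injective by \eqref{inj}. The passages of
the three points $w\cdot\sigma_i$ are therefore disjoint. Label them
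$P_1,P_2,P_3$ by increasing height, and pick $p_i\in P_i\cap D$. Let $S$ be
the projection of the shortest orbit segment of $w$ that contains all three
passages. The point $\pi(w\cdot(\sigma_1-a))$ of $\pi(\Omega)$ lies outside
$S\cup\overline G$. Let $B$ be an open disc about it that misses
$S\cup\overline G$.

By \eqref{inj} the curve $c$ can meet $S$ only if $v\in\gamma(w)$, and in that
case only during a bounded time interval. So $c$ eventually avoids $S$. Since
$c$ accumulates at every point of $\pi(\Omega)$, we can choose times
$\tau_1<\tau<\tau_2$ such that $c([\tau_1,\tau_2])$ misses $S$, the points
$c(\tau_1)$ and $c(\tau_2)$ lie in $B$, and $c(\tau)\in D$ is so close to
$p_2$ that
\[
\ind(\widehat P_1,c(\tau))=\ind(\widehat P_1,p_2)=1,\qquad
\ind(\widehat P_3,c(\tau))=\ind(\widehat P_3,p_2)=0 .
\]
The passage $Q$ of $v\cdot\tau$ is part of $c|_{[\tau_1,\tau_2]}$, so it is
disjoint from $P_1$ and $P_3$. Lemma \ref{height} gives
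$h(P_1)<h(Q)<h(P_3)$.

Close $c|_{[\tau_1,\tau_2]}$ by a segment in $B$ to obtain a loop $\Gamma$. By
Lemma \ref{count}, $\ind(\Gamma,p_1)\ne\ind(\Gamma,p_3)$. But $p_1$ and $p_3$
lie in the connected set $S$, which $\Gamma$ does not meet. This is a
contradiction.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Proposition \ref{per}]
The invariant set $\alpha(w)\cup\omega(w)\subset\Omega$ contains a
non-constant orbit. Apply Lemma \ref{strip} to this orbit. Then
$\pi(w\cdot\sigma)\in D$ for an unbounded set of times $\sigma$, and $w$ is
periodic by Lemma \ref{three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Apply Lemma \ref{strip} to $\gamma$, and suppose that $\Omega\ne\gamma$. As
$\Omega$ is connected and $\gamma$ is closed, some point of $\gamma$ is a
limit of points of $\Omega\setminus\gamma$. By invariance there are
$y_n\in\Omega\setminus\gamma$ with $y_n\to z$. Let $T>a+b$ be a multiple of
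the period of $z$. For large $n$ the points $y_n$, $y_n\cdot T$ and
$y_n\cdot 2T$ project into $D$, so $y_n$ is periodic by Lemma \ref{three}.
Each of these periodic orbits is compact and misses $z$, so infinitely many of
them are distinct.

Choose three such points $y_n$ on distinct orbits. By \eqref{inj} these orbits
have disjoint projections. Label the passages of the three points
$P_1,P_2,P_3$ by increasing height, and pick $p_i\in P_i\cap D$. Let $\Gamma$
be the projected periodic orbit that contains $P_2$, based at a point outside
$\overline G$. By Lemma \ref{count}, $\ind(\Gamma,p_1)\ne\ind(\Gamma,p_3)$.

The curve $c$ does not meet $\Gamma$. Otherwise $v$ would lie on that periodic
orbit by \eqref{inj}, and $\Omega=\omega(v)$ would be a single orbit. Hence
$\ind(\Gamma,c(\sigma))$ does not depend on $\sigma$. Since $c$ accumulates at
both $p_1$ and $p_3$, we get $\ind(\Gamma,p_1)=\ind(\Gamma,p_3)$, a
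contradiction.
\end{proof}

\section{Proofs of Propositions \ref{compact} and \ref{drop}}\label{secproofs}

Identify $J$ with multiplication by $i$ and put
$\partial=\partial_s-J\partial_t$. We use two classical local facts about this
operator. The references state them for $\partial_s+J\partial_t$, which
differs from $\partial$ by the reflection $t\mapsto-t$.

\smallskip
\noindent\emph{Interior estimate} \cite[Appendix B]{MS}. Let $B\Subset B'$ be
discs and $j\in\{0,1\}$. If $g\in W^{1,4}(B')$ and $\partial g\in W^{j,4}(B')$,
then $g\in W^{j+1,4}(B)$ and
\[
\|g\|_{W^{j+1,4}(B)}\le
K\bigl(\|\partial g\|_{W^{j,4}(B')}+\|g\|_{L^4(B')}\bigr),
\]
with $K$ independent of $g$.

\smallskip
\noindent\emph{Similarity principle} \cite[Theorem 2.2]{FHS}. Let $g$ be a
$C^1$ solution of $\partial g=A(s,t)g$, where $A$ is a continuous real
$2\times2$ matrix function. Near each of its zeros $g$ has the form
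$g(s,t)=\Phi(s,t)f(s-it)$, where $f$ is holomorphic and $\Phi$ is a
continuous, nowhere vanishing complex function.

\begin{proof}[Proof of Proposition \ref{compact}]
The topology of uniform convergence on compact sets is metrizable, and the
translations preserve $X$ and act continuously on it. For $u\in X$ both $u$
and $\partial u=-JF(t,u)$ are uniformly bounded. The interior estimate with
$j=0$ bounds $u$, and hence $F(t,u)$, in $W^{1,4}_{\rm loc}$, uniformly over
$X$. The estimate with $j=1$ then bounds $X$ in $W^{2,4}_{\rm loc}$. On discs
$W^{2,4}$ embeds compactly in $C^1$. So every sequence in $X$ has a
subsequence that converges in $C^1_{\rm loc}$, and the limit belongs to $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{drop}]
The difference $g=u^1-u^2$ satisfies $\partial g=Ag$ with
\[
A=-J\int_0^1D_uF(t,u^2+\lambda g)\,d\lambda .
\]
By the similarity principle, each zero of $g$ either has a neighborhood on
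which $g$ vanishes, or is isolated and has negative local degree. The zeros of
the first kind form an open and closed subset of $\R\times S^1$, which is
empty because $u^1\ne u^2$. Thus $g$ has finitely many zeros in
$[-1,1]\times S^1$, and none with $0<|s|<\eps$ if $\eps$ is small. This is the
first assertion.

For $-\eps<\sigma<0<\sigma'<\eps$, the winding number of $g(\sigma',\cdot)$
minus that of $g(\sigma,\cdot)$ is the sum of the local degrees of the zeros
of $g$ in $[\sigma,\sigma']\times S^1$. There is at least one such zero, since
$(u^1,u^2)\in\Sigma$. So the sum is negative.
\end{proof}

\end{document}
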